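# Fog-Aided Content Delivery: A Two-Cut Proof of the Factor-2 Latency Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a fog radio access network (F-RAN), $M$ edge nodes (ENs), each with a cache and a fronthaul link to a cloud processor, deliver files to $K$ users over a shared wireless channel. Sengupta, Tandon and Simeone showed that an explicit policy attains the minimum normalized delivery time (NDT) within a factor of 2. A short, self-contained proof of this theorem is presented. The converse uses two cuts, one through the wireless channel and one through the caches and fronthaul links. Their sum is within an additive constant $(\min\{M,K\}-1)/M<1$ of the achievable NDT, which implies the factor of 2. Achievability is also proved from first principles: interference alignment over the constant channel is obtained from a union bound, without Diophantine approximation. The proof covers serial and pipelined transmission, and it allows the caches to be coded across files.

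## I. Introduction

A wireless network can bring content to its base stations in two ways. It can store the content there in advance, or it can fetch it from the cloud once the requests are known. The first option is limited by cache size, and the second adds fronthaul delay. The F-RAN model of [1] combines the two and measures their joint performance by the NDT, a high-SNR measure of worst-case latency.

The main theorem of [1], its Proposition 8, states that a mixture of interference alignment, zero-forcing (ZF) and soft-transfer fronthauling is optimal within a factor of 2 for all system parameters. The proof derives a family of cut-set-like constraints from three auxiliary lemmas and assembles them into a linear program. It then compares the bounds case by case. In the hardest case, the range of fronthaul rates is divided into intervals, each with its own combination of constraints. Achievability relies on the known degrees of freedom of the X-channel.

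This paper shows that the linear program can be avoided. Every policy needs a certain edge time, because the channel has limited rank. It also needs a certain fronthaul time, because whatever is missing from the caches must come from the cloud. The policy of [1] exceeds the sum of these two times by at most the extra cost of alignment over ZF, and this cost is less than one.

**Example 1.** Let $M=K=4$, let each EN cache $1/8$ of the library, and let the fronthaul rate be $r=1/2$. These parameters belong to the hardest case of [1]. The wireless channel has rank four, so the edge-NDT is at least 1. The caches together hold half of the library, so the fronthaul-NDT is at least $(1/2)/r=1$. Now deliver the cached halves by alignment and the other halves by soft transfer. The fronthaul-NDT is exactly 1, and the edge-NDT is $1+3/8$. The minimum NDT therefore lies between $2$ and $2+3/8$.

**Related Work:** The model, the achievable NDT and the factor-2 theorem are due to [1], which builds on the cache-aided interference channel of [2]. Both of our cuts occur among the constraints of [1], where they settle several of the cases. The new observation is that they settle all cases. For networks with receiver caches and no fronthaul, it was shown in [3] that alignment without ZF is optimal within a factor of 13.5 under unrestricted placement. The same comparison of alignment with ZF underlies Section V. Later work treats multi-antenna ENs under one-shot linear precoding [4] and device-to-device links [5]. We know of no earlier simplification of the proof in [1].

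Alignment along monomials in the channel coefficients is due to [6] and, for constant channels, to [7]. The analysis in [7] needs a Khintchine–Groshev theorem on manifolds; see [2] for the complex case. For the interference channel, [8] instead superposes many layers with geometric weights and invokes Hochman's theorem on self-similar measures. We keep the monomials and the layers, but draw the weights independently at random. An elementary estimate, of the kind used in projection theorems [9], then suffices. We have not seen this step used for alignment before.

**Main Contributions:**

- We prove the factor-2 theorem from two cuts and a three-line comparison. The proof gives an additive gap below 1 and a ratio strictly below 2.
- The converse permits coding across files, which is excluded from the theorem in [1].
- We prove the achievability of all three constituent schemes. The only outside facts used are textbook ones: Fano's inequality, data processing, the Gaussian maximum-entropy bound [10], and Chebyshev's inequality.
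- We obtain the pipelined theorem in the same way. We also give a short derivation of the full linear program of [1], although the main theorem does not need it.

Section II specifies the model. Sections III and IV give the lower and upper bounds, and Section V compares them. Section VI treats pipelining, Section VII discusses generalizations, and Section VIII concludes.

**Notation:** We write $[a:b]=\{a,\dots,b\}$ and $(t)^+=\max\{t,0\}$. Logarithms are binary, $\|\cdot\|$ is the spectral norm, and $\infty\cdot0=0$.

## II. System Model and Performance Metrics

### A. System Model

The library consists of $N\ge K$ independent files $F_1,\dots,F_N$, each uniform on $\{0,1\}^L$. In each channel use, user $k$ receives
$$Y_k=\sum_{m=1}^M h_{km}X_m+Z_k ,$$
where the noise $Z_k\sim\mathcal{CN}(0,1)$ is independent across users and time. The matrix $\mathbf H=(h_{km})$ is constant during delivery and known to all nodes. Its entries are drawn i.i.d. from a continuous distribution.

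Almost surely, these entries are *algebraically independent*: no nonzero polynomial with integer coefficients vanishes at them. Indeed, each entry need only avoid the countably many numbers that are algebraic over the field generated by the earlier entries. We fix any such $\mathbf H$. In particular, all its square submatrices are invertible.

**Definition 1** (*Policy*). A policy has four parts.

a) *Caching.* Without knowing the demands or $\mathbf H$, EN $m$ stores a function $S_m$ of the library with $H(S_m)\le\mu NL$, where $\mu\in[0,1]$.

b) *Fronthaul.* Given the demands $\mathbf D=(d_1,\dots,d_K)$, the cloud sends EN $m$ a message $U_m$ of at most $T_F\,r\log P$ bits, where $r\ge0$.

c) *Edge transmission.* EN $m$ then sends $T_E$ symbols of average power at most $P$. They are a function of $(S_m,U_m,\mathbf D,\mathbf H)$.

d) *Decoding.* User $k$ estimates $F_{d_k}$ from its outputs, $d_k$ and $\mathbf H$.

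A sequence of policies is *feasible* if its error probability, maximized over demands and users, tends to zero as $L\to\infty$.

**Remark 1** (*File-by-File Caching*). In [1], the cache must have the form $S_m=(S_{m,1},\dots,S_{m,N})$, where $S_{m,n}$ is a function of $F_n$ and $H(S_{m,n})\le\mu L$. Our schemes obey this restriction, and Proposition 1 does not use it. The gap results therefore hold in both models. As in [1], we neglect the $O(1)$ bits of cache needed to round subfile lengths.

### B. Performance Metric: Normalized Delivery Time

**Definition 2** (*NDT*). An NDT $\delta$ is achievable if there are feasible sequences of policies, one for each large $P$, such that
$$\limsup_{P\to\infty}\ \limsup_{L\to\infty}\ \frac{T_F+T_E}{L/\log P}\le\delta .$$
The infimum of the achievable values is $\delta^*(\mu,r)$. The fronthaul-NDT $\delta_F$ and edge-NDT $\delta_E$ of a scheme are defined in the same way from $T_F$ and $T_E$.

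Let $q=\min\{M,K\}$. All bounds will be expressed through
$$e=\frac Kq,\qquad g=\frac{q-1}{M},\qquad c=\frac{K}{Mr},\qquad f=(1-\mu M)^+\,c, \tag{1}$$
with $c=\infty$ when $r=0$. Substituting $q=M$ or $q=K$ shows that
$$e+g=\frac{M+K-1}{M},\qquad \frac ge=\frac{q-1}{\max\{M,K\}}<1. \tag{2}$$

## III. Lower Bound on the Minimum NDT

**Proposition 1** (*Two-Cut Bound*). For all $\mu\in[0,1]$ and $r\ge0$, we have $\delta^*(\mu,r)\ge e+f$.

*Proof.* Write $S=(S_1,\dots,S_M)$ and $U=(U_1,\dots,U_M)$, and let $X$ and $Y$ collect all channel inputs and outputs. We first choose $K$ distinct files $F_{\mathbf D}$ with
$$I(F_{\mathbf D};S)\le KM\mu L. \tag{3}$$
Under file-by-file caching any $K$ files will do. In general, the $N$ numbers $I(F_n;S\mid F_1,\dots,F_{n-1})$ sum to at most $H(S)\le MN\mu L$, and we take the indices of the $K$ smallest. Since the files are independent, removing files from the conditioning cannot increase these numbers. The chain rule then gives (3). This is the Han-type averaging familiar from coded caching [11].

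Let the users request these files. By Fano's inequality, $KL(1-\epsilon_L)\le I(F_{\mathbf D};Y)$, where $\epsilon_L\to0$. We bound this mutual information at two points of the Markov chain $F_{\mathbf D}\to(S,U)\to X\to Y$.

*Edge cut.* The time-averaged input covariance is at most $MP\,\mathbf I$, and $\mathbf H$ has rank $q$. The Gaussian maximum-entropy bound gives
$$KL(1-\epsilon_L)\le I(X;Y)\le T_E\log\det(\mathbf I+MP\,\mathbf H\mathbf H^*)\le q\,T_E\log\left(1+MP\|\mathbf H\|^2\right). \tag{4}$$

*Cache and fronthaul cut.* By (3),
$$KL(1-\epsilon_L)\le I(F_{\mathbf D};S)+H(U)\le KM\mu L+M\,T_F\,r\log P. \tag{5}$$

Divide by $L$, and let $L\to\infty$ and then $P\to\infty$. The lower limit of $T_E\log P/L$ is at least $e$ by (4), and that of $T_F\log P/L$ is at least $f$ by (5). Adding the two proves the claim. ∎

If $r=0$ and $\mu<1/M$, then (5) shows that no policy is feasible. We exclude this case from now on.

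## IV. Upper Bounds on the Minimum NDT

Each scheme below is first described without coding, over a short block of channel uses called a *round*. Gilbert's greedy code [12] then makes it reliable.

**Lemma 1** (*Outer Code*). Suppose that a round carries one symbol from an alphabet of size $A$ on each of finitely many links. Suppose also that, for every choice of symbols, each is misdecoded with probability at most $\epsilon\in(0,1/4)$. Then $\tau$ rounds carry $\lfloor\tau((1-4\epsilon)\log A-1)\rfloor$ bits per link, with error probability tending to zero as $\tau\to\infty$, uniformly over the messages.

*Proof.* Choose words of length $\tau$ greedily, at pairwise Hamming distance greater than $4\epsilon\tau$. Each choice excludes at most $2^\tau A^{4\epsilon\tau}$ words, which gives the stated rate. Given the messages, errors in different rounds are independent. By Chebyshev's inequality, with probability tending to one, every link has at most $2\epsilon\tau$ errors. Nearest-codeword decoding then succeeds. ∎

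In both applications, $\epsilon\to0$ and $A\to\infty$ as $P\to\infty$, so each link carries $(1-o(1))\log A$ bits per round. Since the guarantee is uniform over the messages, repeated demands need no separate treatment.

### A. Cache-Aided Policies

**Lemma 2** (*EN Coordination*). If each file is divided into $M$ equal pieces and EN $m$ stores the $m$th piece of every file, then $(\delta_E,\delta_F)=(e+g,0)$ is achievable.

*Proof.* See Appendix A. ∎

The idea is to solve the problem first on the noiseless channel, with a finite constellation that does not depend on $P$. About $\log P$ such layers, up to a constant factor, are then superposed with random weights. A union bound shows that each user can separate them.

### B. Cloud-Aided Policies

One construction covers both soft-transfer fronthauling [13], [1] and ZF from the caches. Its cyclic schedule is similar to that of [4].

**Lemma 3** (*Soft Transfer and EN Cooperation*). Without caches, and for $r>0$, the pair $(\delta_E,\delta_F)=(e,c)$ is achievable. If every EN stores the library, then $(e,0)$ is achievable.

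*Proof.* Let $\rho=\log P$. Consider $q$ ENs and $q$ users, with invertible channel submatrix $\mathbf G$. Each user's symbol $s_k$ has real and imaginary parts in $[1:\lfloor\sqrt P/\rho^2\rfloor]$, so that $\log A=(1-o(1))\log P$. The active ENs send the entries of $\rho\,\mathbf G^{-1}\mathbf s$, rounded to the nearest Gaussian integers, and the others are silent.

Each entry has modulus $O(\sqrt P/\rho)$. For large $P$, it therefore satisfies the power constraint and can be described by at most $\log P$ bits. User $k$ receives $\rho s_k+O(1)+Z_k$. It recovers $s_k$ by rounding, with error probability tending to zero uniformly in $\mathbf s$.

A round consists of $MK$ slots, indexed by $(i,j)\in[1:M]\times[1:K]$. In slot $(i,j)$, ENs $i+1,\dots,i+q$ (modulo $M$) serve users $j+1,\dots,j+q$ (modulo $K$). In each round, every user receives $qM$ symbols and every EN is active $qK$ times. By Lemma 1, $(1+o(1))L/(qM\log P)$ rounds suffice. If the cloud computes the inputs and forwards them to the ENs, we obtain
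$$\delta_E=\frac{MK}{qM}=e,\qquad \delta_F=\frac{qK}{qM\,r}=c .$$
If the ENs store the library, they compute the same inputs themselves. ∎

### C. Cache and Cloud-Aided Policies

Following [1], split each file into fractions $x+y+z=1$. The fraction $x$ is divided among the ENs, the fraction $y$ is stored at all ENs, and the fraction $z$ is not cached. Deliver the three fractions in turn using Lemmas 2 and 3. This requires $\mu=x/M+y$ and achieves
$$\delta_E=e+gx,\qquad \delta_F=cz. \tag{6}$$

Let $r_{\mathsf{th}}=K(M-1)/(M(q-1))$, read as $0$ if $M=1$ and as $\infty$ if $M>K=1$.

**Proposition 2** (*Achievable NDT of [1, Proposition 4]*). We have $\delta^*(\mu,r)\le\delta_{\mathsf{Ach}}(\mu,r)$, where $\delta_{\mathsf{Ach}}$ is given by the following table.

| Regime | $(x,y,z)$ | $\delta_{\mathsf{Ach}}(\mu,r)$ |
|---|---|---|
| $r<r_{\mathsf{th}},\ \mu\le 1/M$ | $(\mu M,\ 0,\ 1-\mu M)$ | $(M+K-1)\mu+(1-\mu M)(e+c)$ |
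| $r<r_{\mathsf{th}},\ \mu\ge 1/M$ | $\left(\frac{M(1-\mu)}{M-1},\ \frac{\mu M-1}{M-1},\ 0\right)$ | $\frac{\mu M-1}{M-1}\,e+(1-\mu)\frac{M+K-1}{M-1}$ |
| $r\ge r_{\mathsf{th}}$ | $(0,\ \mu,\ 1-\mu)$ | $e+(1-\mu)c$ |

*Proof.* Each row satisfies $x/M+y=\mu$. By (2), its last entry equals $e+gx+cz$, which is achievable by (6). ∎

## V. Characterization of the Minimum NDT

We can now prove the main theorem.

**Proposition 3** (*Minimum NDT for a General F-RAN*). Let $M,K\ge1$ and $N\ge K$. For $r>0$ and $\mu\in[0,1]$, and for $r=0$ and $\mu\in[1/M,1]$,
$$e+f\ \le\ \delta^*(\mu,r)\ \le\ \delta_{\mathsf{Ach}}(\mu,r)\ \le\ e+f+g. \tag{7}$$
Consequently,
$$\delta_{\mathsf{Ach}}-\delta^*\le\frac{\min\{M,K\}-1}{M}<1,\qquad \frac{\delta_{\mathsf{Ach}}}{\delta^*}\le1+\frac{\min\{M,K\}-1}{\max\{M,K\}}<2 .$$

*Proof.* The first two inequalities in (7) are Propositions 1 and 2. For the third, suppose first that $r<r_{\mathsf{th}}$. Then $z=(1-\mu M)^+$, so
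$$\delta_{\mathsf{Ach}}=e+gx+f\le e+g+f.$$
If $r\ge r_{\mathsf{th}}$, then $(1-1/M)c\le g$ by the definition of $r_{\mathsf{th}}$, so
$$\delta_{\mathsf{Ach}}=e+(1-\mu)c\le e+\Big(1-\frac1M\Big)c+\Big(\frac1M-\mu\Big)^+c\le e+g+\frac fM .$$
Hence $\delta_{\mathsf{Ach}}-\delta^*\le g$. The ratio bound follows from $\delta^*\ge e$ and (2). ∎

**Remark 2** (*Exact Cases*). At $\mu=0$ and $\mu=1$, the table gives $\delta_{\mathsf{Ach}}=e+f$. The two cuts thus also prove that soft transfer is optimal without caches and that ZF is optimal with full caches.

## VI. Pipelined Fronthaul-Edge Transmission

With pipelining, the fronthaul links and the wireless channel operate during the same $T$ channel uses. Each EN may use the fronthaul bits it has received so far. Replacing $T_F+T_E$ by $T$ in Definition 2 defines $\delta^*_{\mathsf P}(\mu,r)$.

Let $r>0$. In the notation (1), the thresholds of [1, Proposition 9] are
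$$\mu_1=\left(\frac{c-e}{M(c+g)}\right)^+,\qquad \mu_2=\left(1-\frac ec\right)^+ .$$
If $c>e$, the NDT $\delta_{\mathsf{P,Ach}}$ of that proposition equals $f$ on $[0,\mu_1]$, equals $e$ on $[\mu_2,1]$, and is linear in between. If $c\le e$, it equals $e$ throughout.

**Proposition 4** (*Minimum NDT with Pipelining*). For $r>0$ and $\mu\in[0,1]$,
$$\max\{e,f\}\le\delta^*_{\mathsf P}\le\delta_{\mathsf{P,Ach}}\le\max\{e,f\}+g<2\,\delta^*_{\mathsf P}.$$
Moreover, $\delta^*_{\mathsf P}=\delta_{\mathsf{P,Ach}}$ whenever $\mu\notin(\mu_1,\mu_2)$.

*Proof.* The cuts (4) and (5) hold with $T_E=T_F=T$, which gives the lower bound.

For achievability, use block-Markov transmission as in [1]. Divide each file into $B$ blocks, and overlap the fronthaul phase of each block with the edge phase of the preceding one. As $B\to\infty$, the pair (6) yields the NDT $\max\{e+gx,\ cz\}$.

For $\mu\ge\mu_2$, the split $(0,\mu,1-\mu)$ has $cz\le e$ and attains $e$. This covers the case $c\le e$, so assume $c>e$. For $\mu\le\mu_1$, the split $(\mu M,0,1-\mu M)$ has $cz\ge e+gx$ and attains $f$. Both values meet the lower bound.

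At $\mu_1$ and $\mu_2$, the respective splits satisfy $cz=e+gx$. Interpolating linearly between them preserves this equality and attains $\delta_{\mathsf{P,Ach}}=e+gx\le e+g$. The strict inequality follows from $g<e$. ∎

## VII. Generalizations and Open Problems

### A. Caching with Inter-File Coding

Our schemes use uncoded placement, while Proposition 1 holds for arbitrary placement. Coding across files can therefore lower the minimum NDT by at most $g<1$, for any library size. With pipelining, it gives no gain outside $(\mu_1,\mu_2)$. We do not determine whether it ever gives a strict gain.

### B. Intermediate Cuts

Some exact results of [1], such as the complete $2\times2$ trade-off, use more than two cuts. For completeness, we also recover the full lower bound of [1, Proposition 1].

**Proposition 5** (*Linear Programming Bound*). Under file-by-file caching, $\delta^*(\mu,r)$ is at least the minimum of $\delta_F+\delta_E$ subject to $\delta_F\ge0$, $\delta_E\ge1$ and
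$$\ell\,\delta_E+(M-\ell)\,r\,\delta_F\ge K-(M-\ell)(K-\ell)\mu,\qquad \ell\in[0:q]. \tag{8}$$

*Proof.* See Appendix B. ∎

## VIII. Conclusions

The factor-2 theorem for F-RANs follows from separate lower bounds on the edge and fronthaul times. The policy of [1] exceeds their sum by at most the cost of alignment over ZF, which is smaller than the edge bound itself. The alignment scheme requires only a count of monomials and a union bound. The exact minimum NDT inside the interval (7) is not determined here.

## Appendix A: Proof of Lemma 2

Each EN must send $L/M$ bits to each user. By (2), it suffices to support $(1-o(1))\log P/(M+K-1)$ bits per channel use on all $MK$ links at once.

### A. One Noiseless Layer

Fix an integer $Q\ge2$ and let $\nu=M(K-1)$. Let $\mathcal T_k$ be the set of the $Q^\nu$ monomials in the $\nu$ entries of $\mathbf H$ outside row $k$, with every exponent in $[1:Q]$. One layer on the link from EN $m$ to user $k$ consists of digits $a_{mk}(t)\in[1:Q]$ for $t\in\mathcal T_k$. EN $m$ forms
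$$b_m=\sum_{k=1}^K\sum_{t\in\mathcal T_k}a_{mk}(t)\,t .$$
The corresponding noiseless output at user $k$ is
$$v_k=\sum_m h_{km}b_m=\sum_m\sum_{t\in\mathcal T_k}a_{mk}(t)\,h_{km}t\ +\ \sum_{j\ne k}\sum_m\sum_{t\in\mathcal T_j}a_{mj}(t)\,h_{km}t .$$

The $MQ^\nu$ monomials in the first sum are distinct, and each involves every row of $\mathbf H$. In the second sum, the monomials with index $j$ omit row $j$ and contain each of the other $\nu$ entries with an exponent in $[1:Q+1]$. Two facts follow.

1. The first sum shares no monomial with the second. By algebraic independence, $v_k$ determines all the desired digits $a_{mk}(t)$.
2. The output $v_k$ is a combination of a fixed set of at most $(M+K-1)(Q+1)^\nu$ monomials, with coefficients in $[0:MQ]$. Hence the set $\Delta_k$ of differences between possible values of $v_k$ has size at most
$$W=(2MQ+1)^{(M+K-1)(Q+1)^\nu}.$$

Let $\beta$ be the largest possible value of any $|b_m|$. Let $\gamma>0$ be the least modulus of a nonzero element of $\bigcup_k\Delta_k$. These constants exist because the sets are finite, and they do not depend on $P$.

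### B. Superposition with Random Weights

Set
$$R=\left\lfloor\frac{\log P-4\log\log P}{\log W}\right\rfloor,\qquad \eta=\frac{\gamma}{\sqrt{2KW^R}} .$$
We claim that there are $\theta_1,\dots,\theta_R$ in the complex unit disc such that
$$\Big|\sum_{i=1}^R\theta_iw_i\Big|>\eta\quad\text{for every $k$ and every nonzero }w\in\Delta_k^R. \tag{9}$$

Draw the $\theta_i$ independently and uniformly from the disc. Given $w$, choose $i$ with $w_i\ne0$ and condition on the other weights. The inequality in (9) then fails only if $\theta_i$ lies in a disc of radius at most $\eta/\gamma$. This has probability at most $(\eta/\gamma)^2$. There are at most $KW^R$ pairs $(k,w)$, so the total failure probability is at most $1/2$. Fix weights that satisfy (9).

In one channel use, EN $m$ sends $R$ layers $b_{m,1},\dots,b_{m,R}$ as
$$X_m=\frac{\sqrt P}{\beta R}\sum_{i=1}^R\theta_i\,b_{m,i},$$
so that $|X_m|^2\le P$. User $k$ receives
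$$Y_k=\frac{\sqrt P}{\beta R}\sum_{i=1}^R\theta_i\,v_{k,i}+Z_k .$$
We have $P/W^R\ge(\log P)^4$ and $R\le\log P$. By (9), distinct sequences $(v_{k,1},\dots,v_{k,R})$ therefore give noiseless outputs at distance at least
$$\frac{\sqrt P\,\eta}{\beta R}\ \ge\ \frac{\gamma}{\beta\sqrt{2K}}\,\log P .$$
This distance tends to infinity. Nearest-point decoding thus recovers the sequence, and with it all desired digits, with error probability tending to zero uniformly over the transmitted digits.

Each link has an alphabet of size $A=Q^{RQ^\nu}$. By Lemma 1, its rate divided by $\log P$ tends, as $P\to\infty$, to
$$\frac{Q^\nu\log Q}{\log W}=\frac1{M+K-1}\left(\frac Q{Q+1}\right)^{\nu}\frac{\log Q}{\log(2MQ+1)} .$$
This expression tends to $1/(M+K-1)$ as $Q\to\infty$. Letting $Q$ grow sufficiently slowly with $P$ completes the proof. ∎

## Appendix B: Proof of Proposition 5

Let user $k$ request $F_k$. Write $F',Y',Z'$ for the files, outputs and noise of the first $\ell$ users, and $F'',Y'',Z''$ for those of the remaining users. Let $V$ consist of the caches and fronthaul messages of the last $M-\ell$ ENs. Fano's inequality and the chain rule give
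$$\begin{aligned}KL(1-\epsilon_L)&\le I(F';Y')+I(F'';V,Y',Y''\mid F')\\&\le I(F',V,F'';Y')+I(F'';V\mid F')+I(F'';Y''\mid F',V,Y').\end{aligned}$$

The first term is at most $I(X;Y')\le\ell\,T_E\log(1+MP\|\mathbf H\|^2)$, as in (4).

Under file-by-file caching, the cached parts of other files are independent of $F''$ and its cached parts. The second term is therefore at most $(M-\ell)\left[(K-\ell)\mu L+T_F\,r\log P\right]$.

For the third term, divide the first $\ell$ columns of $\mathbf H$ into the top $\ell\times\ell$ block $\mathbf H_1$ and the remaining block $\mathbf H_2$. Put $\Gamma=\mathbf H_2\mathbf H_1^{-1}$, with $\Gamma Y'=0$ if $\ell=0$. The inputs of the first $\ell$ ENs cancel from $Y''-\Gamma Y'$, which therefore equals a function of $V$ plus $Z''-\Gamma Z'$. It follows that
$$h(Y''\mid F',V,Y')\le h(Z''-\Gamma Z').$$
Conditioning additionally on $X$ gives $h(Y''\mid F',F'',V,Y')\ge h(Z'')$. The third term is thus at most $T_E\log\det(\mathbf I+\Gamma\Gamma^*)$, where the determinant does not depend on $P$.

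Now take policies that achieve a finite NDT $\delta$. Pass to subsequences, first in $L$ and then in $P$, along which the normalized durations converge. Their limits satisfy $\delta_F+\delta_E\le\delta$. After division by $L$, the third term vanishes in the limit, and the other two give (8). Finally, $\delta_E\ge e\ge1$ by (4). ∎
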